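\documentclass[11pt]{article}
\usepackage[left=3.2cm,right=3.2cm,top=2.6cm,bottom=2.7cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,bm,enumerate}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{notation}[definition]{Notation}
\newtheorem{assumption}[definition]{Assumption}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}^{\!\top}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\pa}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\frf}{\mathfrak{f}}
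\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{An Elementary Approach to the Propagation of Uncertainty\\ in Hidden Markov Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-24pt}

\begin{abstract}
We give a short proof of Allan's theorem that the value function describing parameter uncertainty in the Wonham filter solves a rough Hamilton--Jacobi equation and depends continuously on the observations. Clark's transformation turns the controlled rough dynamics into a linear ordinary differential equation, and Gr\"onwall's inequality then replaces all of the rough path estimates. The conclusion is also stronger: the value function does not depend on the L\'evy area, and is locally Lipschitz in the observation path for the supremum norm.
\end{abstract}

\section{Introduction}

The Wonham filter \cite{Wonham} computes the conditional law of a finite-state Markov chain observed in white noise. To run it one must know the rate matrix and the observation matrix. When these depend on an unknown and time-varying parameter, Allan \cite{Allan} proposed to charge each parameter path a prior cost plus its negative log-likelihood, and to keep track of the least charge $\kappa(t,x,a)$ which is compatible with the posterior $x$ and the parameter value $a$ at time $t$. His main result \cite[Theorem~5.6]{Allan} states that $\kappa$ solves a rough Hamilton--Jacobi (HJ) equation, and is locally uniformly continuous in the rough path lift of the observations.

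The proof in \cite{Allan} builds on the pathwise control theory of Diehl, Friz and Gassiat \cite{DFG} and Allan and Cohen \cite{AC20}, of which Mavroforas and Dooley \cite{MD} give a recent account. It requires a fixed point theory for rough differential equations with a parameter, stability estimates in both directions of time, and a growth bound for rough integrals in terms of the variation of the parameter. It also requires an analysis of $\kappa$ near the moving boundary of the set on which it is finite. We are not aware of any other proof.

The purpose of this note is to obtain the theorem without these tools, by means of two observations. The first is that the unnormalized filter solves a linear equation whose noise matrices are diagonal, and that its total mass is the likelihood. A single diagonal change of variables therefore removes the rough integral from both the dynamics and the cost. The price is a term which is linear in the speed of the parameter, and this is absorbed by the superlinear running cost. The second is that the truncation $\min(\kappa,R)$ is globally Lipschitz in the state and, on bounded sets, in the observation path. This estimate makes no reference to the moving boundary, and the facts we need about the boundary follow from it.

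The change of variables is due to Clark \cite{Clark}; see also Davis \cite{Davis} and, for hidden Markov models, James, Krishnamurthy and Le Gland \cite{JKL}. It is an instance of the method of Doss \cite{Doss} and Sussmann \cite{Sussmann}. Such transformations were applied to pathwise control by Buckdahn and Ma \cite{BM} and by Allan and Cohen \cite{AC19}, in problems where the control does not act in an essential way on the noise coefficient. It is also remarked in \cite{AC20} that integration by parts suffices when that coefficient does not depend on the state. Here it depends on both the state and the control. The use of superlinearity to confine the controls follows \cite{BDL,Allan}. Our viscosity arguments are the classical ones \cite{BCD,CIL}, and the use of a bounded Kruzhkov-type transform for solutions which blow up at a free boundary goes back at least to Bardi and Soravia \cite{BS}. No result of \cite{Allan} is used.

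One definition in \cite{Allan} needs a correction. Rough solutions are defined there as limits of the unique viscosity solutions, for smooth observations, which explode at the boundary. Explosion is formulated on each time slice, whereas the proof of uniqueness treats it as compactness of sublevel sets in space-time. We prove uniqueness under the second condition, and show by example that it can fail under the first. The value function satisfies both conditions and is the largest solution under either, so the functions appearing in the main theorem, and its conclusions, are unchanged.

Section~\ref{sec rough} contains the little that we need about rough paths. In Section~\ref{sec HMM} we state the problem and transform the filter. The main estimate is proved in Section~\ref{sec control}. In Section~\ref{sec HJ} we treat the HJ equations and deduce the main result, Theorem~\ref{thm main}, and Section~\ref{sec remarks} collects some remarks. The example is given in the appendix, and is not part of the proof.

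\section{Rough path preliminaries}\label{sec rough}

\subsection{Notation}

Fix $T>0$ and $p\in[2,3)$. Driving paths $Y\colon[0,T]\to\R^d$ are continuous and start at zero. We write $Y_{s,t}=Y_t-Y_s$, and denote the supremum norm by $\|\cdot\|_\infty$ and the $p$-variation by $\|\cdot\|_p$. The canonical lift of a smooth path $\eta$ is $\bm\eta=(\eta,\int_s^t\eta_{s,r}\otimes\rd\eta_r)$. A \emph{geometric rough path} $\bY=(Y,\Y)$ is a limit of canonical lifts for the distance $\|\bY;\bZ\|_p=\|Y-Z\|_p+\|\Y-\mathbb{Z}\|_{p/2}$. In particular,
\begin{equation}\label{eq:geometric}
\|Y-Z\|_\infty\le\|\bY;\bZ\|_p\qquad\text{and}\qquad\Y^{ij}_{s,t}+\Y^{ji}_{s,t}=Y^i_{s,t}Y^j_{s,t}.
\end{equation}
A path $X$ is \emph{controlled}, with Gubinelli derivative $X'$, if both are continuous and of finite $p$-variation and $X_{s,t}-X'_sY_{s,t}$ has finite $\frac p2$-variation. The rough integral $\int X\,\rd\bY$ is the limit of the sums $\sum_{[r,s]}(X_rY_{r,s}+X'_r\Y_{r,s})$ over partitions of vanishing mesh.

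\subsection{A chain rule}

The following is the simplest case of the rough It\^o formula (see \cite{FH}).

\begin{lemma}\label{lem chain}
Let $\bY$ be a geometric rough path, $w$ a Lipschitz path in an open subset $W$ of a Euclidean space, and $\Theta$ a $C^3$ function on $W\times\R^d$. Then $\Theta(w,Y)$ and $\pa_y\Theta(w,Y)$ are controlled, with derivatives $\pa_y\Theta(w,Y)$ and $\pa_y^2\Theta(w,Y)$, and
$$\Theta(w_t,Y_t)-\Theta(w_0,Y_0)=\int_0^t\pa_w\Theta(w_s,Y_s)\dot w_s\,\rd s+\int_0^t\pa_y\Theta(w_s,Y_s)\,\rd\bY_s.$$
\end{lemma}

\begin{proof}
By Taylor's formula both remainders over $[r,s]$ are $O(s-r+|Y_{r,s}|^2)$, which gives the first claim. Since $\pa_y^2\Theta$ is symmetric, Taylor's formula and \eqref{eq:geometric} also give
\begin{align*}
\Theta(w_s,Y_s)-\Theta(w_r,Y_r)={}&\int_r^s\pa_w\Theta(w_\tau,Y_s)\dot w_\tau\,\rd\tau\\
&+\pa_y\Theta(w_r,Y_r)Y_{r,s}+\pa_y^2\Theta(w_r,Y_r)\Y_{r,s}+O(|Y_{r,s}|^3).
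\end{align*}
Sum over a partition and let the mesh tend to zero. The errors vanish because $p<3$.
\end{proof}

\section{Uncertainty in hidden Markov models}\label{sec HMM}

\subsection{The setup}

Let $S=\{x\in(0,\infty)^m:\one x=1\}$ be the open simplex, where $\mathbf1=(1,\dots,1)^\top$. We regard $S$ as an open subset of its affine hull, so that gradients in $x$ are tangential, and put $\cO=S\times\R^k$. Each parameter $a\in\R^k$ determines a rate matrix $A(a)$, with nonnegative off-diagonal entries and $\one A(a)=0$, and observation vectors $h^1(a),\dots,h^d(a)\in\R^m$. Set
$$H^i=\diag(h^i),\qquad B=A-\tfrac12\textstyle\sum_i(H^i)^2.$$
The coefficients of the Wonham filter and of its likelihood, in Stratonovich form, are
\begin{equation}\label{eq:coefficients}
b=Bx-(\one Bx)x,\qquad\phi^i=H^ix-(\one H^ix)x,\qquad\psi^i=-\one H^ix,
\end{equation}
viewed as functions of $(x,a)\in\cO$. We are also given a running cost $f\colon\cO\times\R^k\to\R$ and an initial cost $g\colon\cO\to\R$. The following hypotheses, which hold throughout, are implied by Assumptions~3.3 and~4.2 of \cite{Allan}.

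\begin{assumption}\label{ass}
\leavevmode
\begin{enumerate}[(i)]
\item $A$ and $h^i$ are $C^3$, and are bounded together with their first three derivatives.
\item $f=f(x,a,u)$ and $g$ are continuous and bounded below. On compact subsets of $\cO$ they are Lipschitz in $(x,a)$, uniformly in $u$.
\item $\inf_{(x,a)}f(x,a,u)/|u|\to\infty$ as $|u|\to\infty$.
\item $g(x,a)\to\infty$ as $x\to\pa S$ or $|a|\to\infty$, uniformly in the other variable. That is, the sublevel sets of $g$ are compact.
\end{enumerate}
\end{assumption}

By (ii) and (iii), for each $n\ge1$ there is a constant $C_n$ such that
\begin{equation}\label{eq:superlinear}
f(x,a,u)\ge n|u|-C_n.
\end{equation}

Given a geometric rough path $\bY$, a Lipschitz path $\gamma$ in $\R^k$ and $\pi_0\in S$, the \emph{filter} is the controlled path $\pi$, with derivative $\phi(\pi,\gamma)$, which solves
\begin{equation}\label{eq:filter}
\rd\pi_s=b(\pi_s,\gamma_s)\,\rd s+\phi(\pi_s,\gamma_s)\,\rd\bY_s.
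\end{equation}
There is at most one such path. This is the textbook uniqueness theorem for rough differential equations with $C^3$ vector fields \cite{FH,FV}, applied to the pair $(\pi,\gamma)$ with the additional Lipschitz driver $(s,\gamma_s)$, and we need it only for the term `the filter' to make sense. The \emph{value function} is
\begin{equation}\label{eq:kappa}
\kappa^{\bY}(t,x,a)=\inf\bigg\{\int_0^tf(\pi_s,\gamma_s,\dot\gamma_s)\,\rd s+\int_0^t\psi(\pi_s,\gamma_s)\,\rd\bY_s+g(\pi_0,\gamma_0)\bigg\},
\end{equation}
the infimum being over all $(\gamma,\pi_0)$ for which $(\pi_t,\gamma_t)=(x,a)$, with $\inf\emptyset=\infty$.

\subsection{Pathwise filtering}

For $a,u\in\R^k$ and $y\in\R^d$, define the matrices
$$E(a,y)=\exp\Big(\sum_iy^iH^i(a)\Big),\qquad G(a,u,y)=E(a,y)^{-1}B(a)E(a,y)-\sum_iy^i\,DH^i(a)u.$$
The matrices $E$ and $DH^i(a)u$ are diagonal, so the off-diagonal entries of $G$ are nonnegative. For any continuous $Y$ and Lipschitz $\gamma$, consider the linear equation
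\begin{equation}\label{eq:linear}
\dot q_s=G(\gamma_s,\dot\gamma_s,Y_s)\,q_s,\qquad\rho_s:=E(\gamma_s,Y_s)\,q_s.
\end{equation}
Write $\rho>0$ if all entries of $\rho$ are positive, and in that case put $N(\rho)=\rho/\one\rho\in S$. As long as $q>0$ we have $\dot q_j\ge G_{jj}q_j$. Hence, if $\rho_0>0$, then for all $s$ and $j$,
\begin{equation}\label{eq:positive}
q_{j,s}\ge q_{j,0}\exp\bigg(\int_0^sG_{jj}(\gamma_r,\dot\gamma_r,Y_r)\,\rd r\bigg)>0.
\end{equation}

\begin{lemma}\label{lem Clark}
Let $\bY$ be a geometric rough path, and let $\rho$ be given by \eqref{eq:linear} with $\rho_0>0$. Then $\pi=N(\rho)$ is the filter started from $N(\rho_0)$, and
$$\int_0^t\psi(\pi_s,\gamma_s)\,\rd\bY_s=\int_0^t\one B(\gamma_s)\pi_s\,\rd s+\log\one\rho_0-\log\one\rho_t.$$
\end{lemma}

\begin{proof}
Let $w=(q,\gamma)$. Since diagonal matrices commute, we have
$$\pa_{y^i}(Eq)=H^iEq,\qquad\pa_w(Eq)\dot w=\sum_iy^i(DH^i\dot\gamma)Eq+EGq=BEq.$$
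For a smooth function $\Xi$ on $(0,\infty)^m$, Lemma~\ref{lem chain} with $\Theta=\Xi(Eq)$ therefore gives
$$\rd\,\Xi(\rho)=D\Xi(\rho)B\rho\,\rd s+\sum_iD\Xi(\rho)H^i\rho\,\rd\bY^i,$$
with the Gubinelli derivatives prescribed by the chain rule. For any matrix $M$, the quantity $D\Xi(\rho)M\rho$ equals $M\pi-(\one M\pi)\pi$ when $\Xi=N$, and equals $\one M\pi$ when $\Xi(\rho)=\log\one\rho$. In view of \eqref{eq:coefficients}, these two choices give the two claims.
\end{proof}

\section{The pathwise control problem}\label{sec control}

\subsection{Reformulation}

Let $\frf=f+\one Bx$. As $\frf-f$ is bounded and Lipschitz, $\frf$ also satisfies Assumption~\ref{ass}(ii) and \eqref{eq:superlinear}. A \emph{control} is a bounded measurable function $u\colon[0,T]\to\R^k$. Given $t$, $u$, a point $z=(x,a)\in\cO$ and a continuous path $Y$, let $\gamma_s=a-\int_s^tu_r\,\rd r$, and solve \eqref{eq:linear} on $[0,t]$ backwards from $\rho_t=x$. Put
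\begin{equation}\label{eq:J}
J_{t,u}(z,Y)=\int_0^t\frf(N(\rho_s),\gamma_s,u_s)\,\rd s+\log\one\rho_0+g(N(\rho_0),\gamma_0)
\end{equation}
if $\rho_0>0$, and $J_{t,u}(z,Y)=\infty$ otherwise. By Lemma~\ref{lem Clark} and linearity, the filters ending at $x$ are exactly the paths $N(\rho)$ with $\rho_t=x$ and $\rho_0>0$, and \eqref{eq:J} is their cost. Thus
\begin{equation}\label{eq:kappa J}
\kappa^{\bY}(t,z)=\inf_uJ_{t,u}(z,Y).
\end{equation}

\begin{notation}
The right-hand side of \eqref{eq:kappa J} makes sense for every continuous $Y$, and we denote it by $\kappa^Y(t,z)$. We write $\kappa^Y_R=\min(\kappa^Y,R)$, and $\cD^Y=\{\kappa^Y<\infty\}\subset[0,T]\times\cO$.
\end{notation}

\subsection{Regularity of the value function}

\begin{proposition}\label{prop main}
For all $L,R>0$ there are a constant $\Lambda>0$ and a compact set $K\subset\cO$ with the following properties. If $t\in[0,T]$, $z,\tilde z\in\cO$ and $\|Y\|_\infty,\|\tilde Y\|_\infty\le L$, then $\kappa^Y(t,z)\ge-\Lambda$, we have $\kappa^Y(t,z)\ge R$ unless $z\in K$, and
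\begin{equation}\label{eq:main}
\big|\kappa^Y_R(t,z)-\kappa^{\tilde Y}_R(t,\tilde z)\big|\le\Lambda\big(|z-\tilde z|+\|Y-\tilde Y\|_\infty\big).
\end{equation}
\end{proposition}

\begin{proof}
All three properties pass to an infimum. It therefore suffices to prove them for $J=J_{t,u}(z,Y)$ and $\tilde J=J_{t,u}(\tilde z,\tilde Y)$, with constants independent of $t$ and $u$. For $|y|,|\tilde y|\le L$, the matrices $E$ and $E^{-1}$ are bounded and Lipschitz in $(a,y)$, and
\begin{equation}\label{eq:G}
|G(a,u,y)|\le C(1+|u|),\quad|G(a,u,y)-G(\tilde a,u,\tilde y)|\le C(1+|u|)(|a-\tilde a|+|y-\tilde y|).
\end{equation}

\textbf{Step 1.} Suppose that $J<\infty$, so that $q>0$ on $[0,t]$. Then $|\frac{\rd}{\rd s}\log\one q_s|\le C(1+|u_s|)$. Since $\one\rho$ is comparable to $\one q$, and $\one\rho_t=1$, it follows that
\begin{equation}\label{eq:mass}
|\log\one\rho_s|\le C_1\bigg(1+\int_0^t|u_r|\,\rd r\bigg),\qquad s\in[0,t].
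\end{equation}
Using \eqref{eq:superlinear} for $\frf$ with $n\ge C_1+1$, we obtain
$$J\ge\int_0^t|u_r|\,\rd r+g(N(\rho_0),\gamma_0)-C.$$
In particular $J$ is bounded below.

Suppose now that $J\le R$. Then $\int_0^t|u_r|\,\rd r\le C$, and $(N(\rho_0),\gamma_0)$ lies in a fixed sublevel set of $g$, which is compact. By \eqref{eq:mass}, the entries of $\rho$ are bounded above, and those of $\rho_0$ are bounded away from zero. By \eqref{eq:positive} and \eqref{eq:G}, the lower bound propagates. Hence, for a fixed $c>0$,
\begin{equation}\label{eq:box}
c\le\rho_{j,s}\le C\quad\text{and}\quad|\gamma_s|\le C\qquad\text{for all } s\in[0,t]\text{ and all } j.
\end{equation}
Taking $s=t$ shows that $z$ lies in a fixed compact set $K\subset\cO$.

\textbf{Step 2.} Suppose still that $J\le R$, and let $\delta=|z-\tilde z|+\|Y-\tilde Y\|_\infty$. We mark the objects which define $\tilde J$ with a tilde. Then $\tilde\gamma-\gamma=\tilde a-a$ is constant, $|\tilde q_t-q_t|\le C\delta$, and
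$$\tfrac{\rd}{\rd s}(\tilde q-q)=\tilde G(\tilde q-q)+(\tilde G-G)q.$$
By \eqref{eq:G} and Step 1, we have $\int_0^t|\tilde G|\le C$, $\int_0^t|\tilde G-G|\le C\delta$ and $|q|\le C$. Gr\"onwall's inequality gives $|\tilde q-q|\le C\delta$, and hence $|\tilde\rho-\rho|\le C\delta$, on $[0,t]$.

By \eqref{eq:box}, there is thus a fixed $\delta_0>0$ such that, if $\delta\le\delta_0$, both $(\rho,\gamma)$ and $(\tilde\rho,\tilde\gamma)$ stay in a fixed compact box in $(0,\infty)^m\times\R^k$. On this box every function in \eqref{eq:J} is Lipschitz, uniformly in $u$. Therefore $|\tilde J-J|\le C\delta$.

By symmetry the same holds if $\tilde J\le R$. So $|\min(J,R)-\min(\tilde J,R)|\le C\delta$ whenever $\delta\le\delta_0$. For $\delta>\delta_0$ this holds with a larger constant, since $\min(J,R)$ is bounded.
\end{proof}

For a smooth driving path $\eta$, problem \eqref{eq:kappa} is a classical one for the state $z=(\pi,\gamma)$, with dynamics $\dot z_s=F(s,z_s,u_s)$ and running cost $\ell(s,z_s,u_s)$, where
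$$F(s,z,u)=\big(b(z)+\phi(z)\dot\eta_s,\ u\big),\qquad\ell(s,z,u)=f(z,u)+\psi(z)\dot\eta_s.$$
With constants which now depend on $\dot\eta$, we have
\begin{equation}\label{eq:F l}
|F|\le C+|u|,\qquad\ell\ge n|u|-C_n\quad\text{for every } n.
\end{equation}
A \emph{trajectory} is a solution of these dynamics with values in $\cO$, and $\int_r^t\ell$ denotes its cost over $[r,t]$. Cutting and concatenating trajectories at a time $r<t$ gives the dynamic programming principle
\begin{equation}\label{eq:DPP}
\kappa^\eta(t,z)=\inf\bigg\{\kappa^\eta(r,z_r)+\int_r^t\ell\ :\ \text{trajectories on } [r,t] \text{ with } z_t=z\bigg\}.
\end{equation}

\begin{proposition}\label{prop continuity}
For every continuous $Y$, the function $\kappa^Y\colon[0,T]\times\cO\to(-\infty,\infty]$ is continuous and has compact sublevel sets. In particular, $\cD^Y$ is open in $[0,T]\times\cO$.
\end{proposition}

\begin{proof}
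By Proposition~\ref{prop main}, each sublevel set lies in some $[0,T]\times K$, so we need only show that every $\kappa^Y_R$ is continuous. By \eqref{eq:main} and uniform approximation, we may assume that $Y=\eta$ is smooth, and it is enough to prove continuity in time for fixed $z$.

Let $r<t$. For any trajectory with $z_t=z$, \eqref{eq:main} and \eqref{eq:F l} give
$$\kappa^\eta(r,z_r)+\int_r^t\ell\ge\kappa^\eta_R(r,z)+\int_r^t(\ell-\Lambda|F|)\ge\kappa^\eta_R(r,z)-C(t-r).$$
So $\kappa^\eta_R(t,z)\ge\kappa^\eta_R(r,z)-C(t-r)$ by \eqref{eq:DPP}. Conversely, take the trajectory with $u=0$ and $z_r=z$. For small $t-r$ it stays in a fixed compact neighbourhood of $z$, on which $\ell(\cdot,\cdot,0)$ is bounded. By \eqref{eq:main} and \eqref{eq:DPP},
\[\kappa^\eta_R(t,z)\le\kappa^\eta_R(t,z_t)+C(t-r)\le\kappa^\eta_R(r,z)+C'(t-r).\qedhere\]
\end{proof}

\begin{remark}\label{rem product}
As in \cite{Allan}, we have $\cD^Y=\bigcup_t\{t\}\times Q_t\times\R^k$ for open sets $Q_t\subset S$, with $Q_0=S$. To see that finiteness of $\kappa^Y(t,x,a)$ does not depend on $a$, let $t>0$, take $\gamma$ with $\rho_0>0$, and add to it the ramp $(\tilde a-a)(1-n(t-s))^+$. Subtracting a constant from $Y$ in \eqref{eq:linear} does not change $\rho$, so we may compute with $Y-Y_t$. Then $E\to I$ and $\int|G|\to0$ on $[t-\frac1n,t]$, and so $\rho_{t-1/n}\to x$ for both the old and the new parameter path. These paths agree at earlier times. Hence the new $\rho_0$ tends to the old one, and is eventually positive.
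\end{remark}

\section{Hamilton--Jacobi equations}\label{sec HJ}

\subsection{A smooth HJ equation}

Fix a smooth path $\eta$, and write $\xi=(t,z)$. For $P=(P_x,P_a)$, let
$$\cH(\xi,P)=\sup_{u\in\R^k}\{P\cdot F(\xi,u)-\ell(\xi,u)\}=b\cdot P_x+\sup_{u\in\R^k}\{u\cdot P_a-f\}+(\phi\cdot P_x-\psi)\dot\eta_t.$$
By \eqref{eq:F l}, the supremum may locally be restricted to a bounded set, so $\cH$ is continuous. By Assumption~\ref{ass}, for $\xi,\zeta$ in a compact subset of $[0,T]\times\cO$,
\begin{equation}\label{eq:structure}
|\cH(\xi,P)-\cH(\zeta,P)|\le C(1+|P|)|\xi-\zeta|.
\end{equation}
We consider the equation
\begin{equation}\label{eq:HJ}
\pa_tv+\cH(\xi,\nabla v)=0\quad\text{on }\cD^\eta,\qquad v(0,\cdot)=g.
\end{equation}

\begin{definition}
A continuous function $v\colon\cD^\eta\to\R$ is a \emph{viscosity subsolution} if $v(0,\cdot)\le g$, and $\pa_t\vp(\xi)+\cH(\xi,\nabla\vp(\xi))\le0$ whenever $\vp$ is smooth and $v-\vp$ has a local maximum, relative to $\cD^\eta$, at a point $\xi$ with $t\in(0,T]$. For a \emph{supersolution} we reverse both inequalities and use local minima. A \emph{solution} is a function which is both.
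\end{definition}

\begin{notation}\label{not classes}
Let $C^\uparrow_c(\cD^\eta)$ be the class of continuous functions on $\cD^\eta$ with compact sublevel sets. The class $C^\uparrow(\cD^\eta)$ of \cite{Allan} consists of the continuous functions which tend to infinity, uniformly in the other variables, as $\operatorname{dist}(x,\pa Q_t)\to0$ and as $|a|\to\infty$. A compact subset of $\cD^\eta$ is bounded and at a positive distance from the complement of $\cD^\eta$, so Proposition~\ref{prop continuity} gives
$$\kappa^\eta\in C^\uparrow_c(\cD^\eta)\subset C^\uparrow(\cD^\eta).$$
\end{notation}

\begin{proposition}\label{prop existence}
The function $\kappa=\kappa^\eta$ is a viscosity solution of \eqref{eq:HJ}.
\end{proposition}

\begin{proof}
Clearly $\kappa(0,\cdot)=g$. Let $\xi=(t,z)\in\cD^\eta$ with $t>0$, and write $\xi_s=(s,z_s)$ along a trajectory with $z_t=z$.

Suppose that $\kappa-\vp$ has a local maximum at $\xi$, and use a constant control $u$. For $r<t$ close to $t$, \eqref{eq:DPP} gives $\vp(\xi)-\vp(\xi_r)\le\kappa(\xi)-\kappa(\xi_r)\le\int_r^t\ell$. Dividing by $t-r$ and letting $r\uparrow t$ yields $\pa_t\vp+F\cdot\nabla\vp\le\ell$ at $\xi$, for every $u$, as required.

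Suppose that $\kappa-\vp$ has a local minimum at $\xi$. For each $r<t$ choose a trajectory which attains \eqref{eq:DPP} to within $(t-r)^2$. Since $\kappa$ is bounded below, $\int_r^t\ell\le C$. By \eqref{eq:F l}, $\int_r^t|u|\le(C+C_n(t-r))/n$ for every $n$, so these trajectories shrink to $\xi$ as $r\uparrow t$. For $r$ close to $t$ we therefore have
$$\int_r^t\ell-(t-r)^2\le\kappa(\xi)-\kappa(\xi_r)\le\vp(\xi)-\vp(\xi_r)\le\int_r^t\big(\pa_t\vp+\cH(\cdot,\nabla\vp)\big)(\xi_s)\,\rd s+\int_r^t\ell.$$
Cancel $\int_r^t\ell$, divide by $t-r$, and use the continuity of $\cH$.
\end{proof}

\begin{theorem}\label{thm uniqueness}
If $w$ is any viscosity subsolution of \eqref{eq:HJ}, and $v\in C^\uparrow_c(\cD^\eta)$ is a viscosity supersolution, then $w\le v$. Consequently $\kappa^\eta$ is the largest subsolution, the smallest supersolution in $C^\uparrow_c(\cD^\eta)$, and the unique solution in $C^\uparrow_c(\cD^\eta)$.
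\end{theorem}

\begin{proof}
\textbf{Step 1.} Adding a constant $c$ to $\ell$ and $g$, and $c(1+t)$ to $v$ and $w$, we may assume that $\ell\ge0$ and $g\ge0$. For $R>0$, let $\theta(r)=R\tanh(r/R)$ and $\bar w=\theta(w)$. We claim that $\bar w$ is a subsolution. First, $\bar w(0,\cdot)\le\theta(g)\le g$. Next, if $\vp$ touches $\bar w$ from above at $\xi$, then $\theta^{-1}(\vp)$ touches $w$ from above there. As $0<\theta'\le1$, for every $u$ we obtain $\pa_t\vp+F\cdot\nabla\vp\le\theta'(w)\ell\le\ell$ at $\xi$.

\textbf{Step 2.} Suppose that $w>v$ at some point. Then $M:=\sup(\bar w-v-\delta t)>0$ for some large $R$ and small $\delta>0$. For $\xi=(t,z)$ and $\zeta$ in $\cD^\eta$, set
$$\Phi(\xi,\zeta)=\bar w(\xi)-v(\zeta)-\delta t-\frac{|\xi-\zeta|^2}{2\epsilon}.$$
Where $\Phi\ge0$, the point $\zeta$ lies in the compact set $\{v\le R\}$, and $|\xi-\zeta|^2\le2\epsilon(R-\min v)$. Since $\cD^\eta$ is open, for small $\epsilon$ both points then lie in a fixed compact subset of $\cD^\eta$. Hence $\Phi$ attains its maximum, which is at least $M$, at some $(\xi_\epsilon,\zeta_\epsilon)$.

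Along a sequence $\epsilon\to0$, the two points converge to a common limit $\bar\xi\in\cD^\eta$. The inequality $\Phi(\xi_\epsilon,\zeta_\epsilon)\ge M$ then shows that $|\xi_\epsilon-\zeta_\epsilon|^2/\epsilon\to0$, and that $\bar w-v-\delta t=M$ at $\bar\xi$. In particular $\bar\xi$ has positive time coordinate, and so eventually do $\xi_\epsilon$ and $\zeta_\epsilon$. With $(\tau,P)=(\xi_\epsilon-\zeta_\epsilon)/\epsilon$, the two viscosity inequalities read
$$\delta+\tau+\cH(\xi_\epsilon,P)\le0\le\tau+\cH(\zeta_\epsilon,P).$$
By \eqref{eq:structure}, $\delta\le C(1+|P|)|\xi_\epsilon-\zeta_\epsilon|\to0$, which is a contradiction. The remaining claims follow from Propositions~\ref{prop continuity} and~\ref{prop existence}.
\end{proof}

\subsection{A rough HJ equation}

For a geometric rough path $\bY$, the equation of interest is
\begin{equation}\label{eq:rough HJ}
\begin{aligned}
\rd v+b\cdot\nabla_xv\,\rd t+\sup_{u\in\R^k}\{u\cdot\nabla_av-f\}\,\rd t+(\phi\cdot\nabla_xv-\psi)\,\rd\bY_t&=0&&\text{on }\cD^Y,\\
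v(0,\cdot)&=g&&\text{on }\cO.
\end{aligned}
\end{equation}

\begin{definition}[{\cite[Definition~5.5]{Allan}}]\label{def rough}
For smooth $\eta$, let $\kappa^\eta$ be the solution of \eqref{eq:HJ} identified in Theorem~\ref{thm uniqueness}. A continuous function $v$ on $\cD^Y$ \emph{solves} \eqref{eq:rough HJ} if $\kappa^{\eta^n}\to v$ locally uniformly on $\cD^Y$, for every sequence of smooth paths with $\|\bm\eta^n;\bY\|_p\to0$.
\end{definition}

Such sequences exist, so there is at most one solution. We now obtain the main theorem of \cite{Allan}, with a Lipschitz bound in a weaker norm in place of local uniform continuity.

\begin{theorem}\label{thm main}
Under Assumption~\ref{ass}, for every geometric rough path $\bY$, the value function $\kappa^{\bY}$ in \eqref{eq:kappa} solves \eqref{eq:rough HJ}, and depends on $\bY$ only through $Y$. Moreover, for every compact $\Delta\subset\cD^Y$ there exist $\epsilon,\Lambda>0$ such that, for all geometric rough paths $\bZ,\tilde\bZ$ with $\|Z-Y\|_\infty,\|\tilde Z-Y\|_\infty\le\epsilon$, we have $\Delta\subset\cD^Z\cap\cD^{\tilde Z}$ and
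\begin{equation}\label{eq:final}
\sup_\Delta\big|\kappa^{\bZ}-\kappa^{\tilde\bZ}\big|\le\Lambda\|Z-\tilde Z\|_\infty\le\Lambda\|\bZ;\tilde\bZ\|_p.
\end{equation}
In particular, $\bY\mapsto\kappa^{\bY}(t,x,a)$ is locally uniformly continuous for the $p$-variation rough path distance, locally uniformly in $(t,x,a)$.
\end{theorem}

\begin{proof}
By \eqref{eq:kappa J} we have $\kappa^{\bY}=\kappa^Y$, which is continuous by Proposition~\ref{prop continuity}. Let $\Lambda$ be given by Proposition~\ref{prop main} for $L=\|Y\|_\infty+1$ and $R=\max_\Delta|\kappa^Y|+2$, and put $\epsilon=\min(1,1/\Lambda)$. If $\|Z-Y\|_\infty\le\epsilon$, then \eqref{eq:main} gives $\kappa^Z_R\le R-1$ on $\Delta$. Thus $\kappa^Z=\kappa^Z_R<\infty$ on $\Delta$, and likewise for $\tilde Z$. Now \eqref{eq:final} follows from \eqref{eq:main} and \eqref{eq:geometric}. Taking $\bZ=\bm\eta^n$ and $\tilde\bZ=\bY$ gives the convergence required in Definition~\ref{def rough}.
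\end{proof}

\section{Concluding remarks}\label{sec remarks}

\begin{remark}
The last proof applies to any continuous $Y$ and any smooth $\eta^n\to Y$ uniformly. Equation \eqref{eq:rough HJ} thus has a canonical solution for every continuous observation path, and approximations need not reproduce the L\'evy area.
\end{remark}

\begin{remark}
Our argument relies on the fact that the matrices $H^i(a)$ are diagonal. It does not recover the estimates of \cite[Section~2]{Allan} for general rough differential equations, which are of independent interest. Nor should it be expected to cover signals which are correlated with the observation noise, where rough paths are needed in general \cite{CDFO}.
\end{remark}

\appendix

\section{The uniqueness class}

We show that $C^\uparrow_c$ cannot be replaced by $C^\uparrow$ in the uniqueness statement of Theorem~\ref{thm uniqueness}, contrary to the literal statement of \cite[Theorem~5.4]{Allan}. The reason is that a hole in $Q_t$ may close, and a condition imposed slice by slice does not control the solution just afterwards.

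\begin{proposition}
There are data satisfying the assumptions of \cite{Allan}, and a smooth path $\eta$, for which \eqref{eq:HJ} has a viscosity solution $v\in C^\uparrow(\cD^\eta)$ different from $\kappa^\eta$.
\end{proposition}

\begin{proof}
Take $m=3$, $d=1$, $k=2$, $h=(1,-1,-1)^\top$, $f=|u|^2$, any admissible $g$, and
$$A(a)=\lambda(a_1)(\Sigma-I)+\lambda(a_2)(\Sigma^\top-I),\qquad\lambda(r)=1+(1+e^{-r})^{-1}\in(1,2),$$
where $\Sigma$ permutes the coordinates cyclically. Identify the plane of $S$ with $\mathbb C$, with the barycentre at $0$, so that $\Sigma$ acts as multiplication by $\omega=e^{2\pi\mathrm i/3}$. Since $H^2=I$, the filter solves
$$\dot\pi=\mu(\gamma)\pi+\phi(\pi)\dot\eta,\qquad\mu(a)=\lambda(a_1)(\omega-1)+\lambda(a_2)(\bar\omega-1).$$
Here $\mu\colon\R^2\to\mathbb C$ is a local diffeomorphism and $\phi(0)\ne0$. By Remark~\ref{rem product}, in computing $Q_t$ we may concatenate parameter paths whose endpoints do not match.

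\textbf{Step 1.} We first create a puncture. On $[0,1]$ let $\dot\eta=\beta\chi$, where $\beta\in[0,1]$, and $\chi\ge0$ is smooth, compactly supported in $(0,1)$, and equal to $5$ on $[0.1,0.9]$. For $\beta=0$ the barycentre is stationary, so $0\in Q_1$. In the original coordinates, $\dot\pi_1\ge1+(\dot\eta-5)\pi_1$ whenever $\pi_1\le\frac12$. For $\beta=1$ this forces $\pi_1\ge\frac12$ at time $0.9$, and $\pi_1\ge0.35>\frac13$ at time $1$, so $0\notin Q_1$. By \eqref{eq:main}, the condition $0\in Q_1$ is open in $\beta$. Fix the least $\beta$ for which it fails. The filter is Lipschitz in $\beta$, uniformly in $(\gamma,\pi_0)$, so $0\in\overline{Q}_1\setminus Q_1$. As $Q_1$ is connected, it contains points of every sufficiently small positive modulus.

Let $\dot\eta=0$ on $[1,t_0]$. The dynamics there are linear, so $0\notin Q_{t_0}$, and $Q_{t_0}$ contains $e^{(t_0-1)\mu(a)}Q_1$ for every $a$. The image of $\mu$ contains a vertical segment, so for large $t_0$ these multipliers include a full circle about $0$. Hence $Q_{t_0}$ contains a punctured disc $\{0<|x|<r_0\}$.

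\textbf{Step 2.} We now close the puncture. Let $\dot\eta_t=e^{-1/(t-t_0)}$ for $t>t_0$. Let $C$ bound $|\dot\pi|$ after time $t_0$, and choose $T>t_0$ with $C(T-t_0)<r_0/4$. Consider a trajectory with $\pi_{t_0}=0$ and a square integrable control, and let $t\in(t_0,T]$. Since $\phi(0)\dot\eta\ne0$, there is a time $s\in(t_0,t)$ with $\pi_s\ne0$, and then $a\mapsto\mu(a)\pi_s$ has invertible derivative. Perturb $\gamma$ to
$$\gamma+\alpha\chi_s+\alpha'(\,\cdot-t_0),\qquad\alpha,\alpha'\in\R^2,$$
where $\chi_s\ge0$ is a narrow smooth bump at $s$. By the variational equation, the derivative of $(\pi_t,\gamma_t)$ in $(\alpha,\alpha')$ at zero is block triangular and invertible.

It follows that $Q_t\supset\{|x|<r_0/2\}$ for $t\in(t_0,T]$. Indeed, any backward trajectory from such an $x$ arrives in $\{|x|<r_0\}$ at time $t_0$. If it arrives at $0$, we perturb $\gamma$ so that the trajectory from $0$ misses $x$, and the one from $x$ then misses $0$.

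\textbf{Step 3.} For $t\ge t_0$, let $W(t,z)$ be the infimum of $\int_{t_0}^t\ell$ over square integrable controls which steer $(0,0)$ at time $t_0$ to $z$ at time $t$. Set $W=\infty$ for $t<t_0$. Then $W\ge|a|^2/(T-t_0)-C'$, and $W=\infty$ outside the closed cone $\Gamma=\{|x|\le C(t-t_0)\}$. By weak compactness in $L^2$, $W$ is lower semicontinuous. By Step 2 and the implicit function theorem, with $t$ as a parameter, it is upper semicontinuous for $t>t_0$.

Define $v=\min(\kappa^\eta,W-c)$ on $\cD^\eta$, with $c$ so large that $v\ne\kappa^\eta$. The tip $\{t_0\}\times\{0\}\times\R^2$ of $\Gamma$ lies outside $\cD^\eta$. So $v=\kappa^\eta$ near every point of $\cD^\eta$ with $t\le t_0$, and $v$ is continuous. The rest of $\Gamma$ stays at distance at least $r_0/4$ from $\pa Q_t$, so $v\in C^\uparrow(\cD^\eta)$. Finally, for $t_0<r<t$, both $\kappa^\eta$ and $W$ satisfy the inequality `$\le$' in \eqref{eq:DPP} for bounded controls, and the inequality `$\ge$' with the infimum taken over square integrable ones. The same is then true of their minimum $v$, which is bounded below. The proof of Proposition~\ref{prop existence} uses nothing more, so $v$ is a viscosity solution.
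\end{proof}

\end{document}
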